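\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Impurity induced modulational instability of Bose-Einstein condensates\\ at arbitrary modulation depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilute impurities are known to make a uniform repulsive Bose-Einstein condensate (BEC) modulationally unstable. Working with the coupled Gross-Pitaevskii (GP) equations in one dimension, and using no small parameter, ansatz or integrability, we prove that the instability persists at every modulation depth. Each bounded stationary state without nodes or currents is uniform, a regular train of identical solitons, or a single self-trapped soliton. Every train has exactly two growing modes at each nonzero Bloch wavenumber. On a ring, a train of $p\ge2$ solitons therefore has $2p-2$ growing modes that break its periodicity, and it is nonlinearly unstable. A train of given period exists if and only if its wavenumber lies inside the instability band of the uniform mixture with the same mean densities. These results hold for all impurity fractions, all mass ratios and both signs of the superfluid-impurity coupling. They extend to all self-repulsive binary BECs, where domain walls join the list of states. For attractive BECs the existence criterion and the instability of every periodic state remain valid. We also show that the peak gain of the uniform state is largest for equal masses and is unchanged when the mass ratio is inverted.
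\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%% Introduction %%%%%%%%%%%%%%
\section{Introduction}\label{intro}
Modulational instability (MI) turns a featureless wave into a pattern of localized pulses, and it does so in fluids, plasmas and optical media alike \cite{Zakharov}. In attractive Bose-Einstein condensates (BECs) it produces trains of matter-wave solitons \cite{Strecker,Nguyen}. In binary BECs it can act even when every interaction is repulsive, and it then separates the components into domains \cite{Goldstein,Kasamatsu}. Linear stability analysis (LSA) of the uniform state identifies the wavelengths that grow first. It does not tell which patterns of finite depth exist, or whether they can last.
\par
A condensate doped with impurity atoms is a strongly imbalanced mixture of this kind. The impurities can trap themselves in the deformation they create \cite{Sacha}, and they affect the motion and lifetime of solitons \cite{Aycock}. Bhat and Dey \cite{Bhat} showed by LSA of the coupled Gross-Pitaevskii (GP) equations that any fraction of condensed, mutually noninteracting impurities destabilizes a uniform repulsive BEC, for either sign of the coupling. They reported that the gain falls as the impurities become lighter. In their simulations the MI produced several solitons, some of which later disappeared, and they described this as dissipation by the impurities.
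\par
Analytical work beyond the uniform state has relied mostly on special structure. A very dilute component obeys an approximate scalar focusing equation \cite{Dutton}, which has guided experiments on Townes and Peregrine solitons \cite{Bakkali,Romero}. Mossman \textit{et al.} \cite{Mossman} observed the nonlinear stage of MI away from this limit and obtained the expansion speed of the modulated region. For the scalar equation, the dnoidal soliton train is unstable to period doubling \cite{Angulo,Gustafson}. For two components, periodic waves have been studied when the densities are linearly related, so that elliptic functions apply \cite{Smyrnakis,Natali}, and for the symmetric equations of polarization optics \cite{Haelterman}. A single domain wall is known to be stable \cite{Alama}, and in the symmetric case monotone and unique \cite{Farina}. For symmetric mixtures in a box, Wen \textit{et al.} \cite{Wen} proved that the kinetic energy delays phase separation, and estimated the threshold. To our knowledge, neither the form nor the stability of general multi-soliton states has been determined for unequal masses and couplings.
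\par
This paper settles both questions for the stationary states of a repulsive BEC that have no nodes and carry no current. We list all such states and count the unstable modes of the periodic ones. For the model of Ref.~\cite{Bhat} it follows that \emph{every such state whose impurity density does not vanish at infinity is modulationally unstable}, the uniform state being one special case. We also prove that the linear MI band is the exact existence range of periodic states of any depth, treat attractive BECs, and establish instability under the full nonlinear equations.
\par
Section \ref{sec:model} sets up the stability problem and determines how the gain of the uniform state depends on the mass ratio. Section \ref{sec:states} contains the results on nonuniform states and their proofs. Section \ref{sec:conc} summarizes them and states their limits.

%%%%%%%%%%% Model and MI analysis %%%%%%%%%%%%%%
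\section{Model and MI Analysis}\label{sec:model}
In the dimensionless units of Ref.~\cite{Bhat}, the superfluid $\psi_1$ and the impurities $\psi_2$ obey
\begin{equation}\label{eq:gp}
i\frac{\partial\psi_j}{\partial t}=\Big(-\frac{\rho_j}{2}\frac{\partial^2}{\partial x^2}+g_j|\psi_j|^2+g_{12}|\psi_{3-j}|^2\Big)\psi_j,\qquad j=1,2,
\end{equation}
where $\rho_1=1$ and $\rho_2=\rho=m_1/m_2$. We assume $g_{12}\ne0$ and write $\sigma=\operatorname{sgn}g_{12}$. The impurity model has $g_2=0$. We keep $g_2$ so that general binary BECs are covered as well. The coordinate runs over the line or over a ring of length $L$. On the ring, Eq.~\eqref{eq:gp} is globally well posed in the Sobolev space $H^1$ and conserves the atom numbers $N_j=\int|\psi_j|^2dx$ and the energy
\begin{equation}\label{eq:energy}
E=\int\Big[\sum_j\Big(\frac{\rho_j}{2}|\psi_j'|^2+\frac{g_j}{2}|\psi_j|^4\Big)+g_{12}|\psi_1|^2|\psi_2|^2\Big]dx .
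\end{equation}
By a \emph{nodeless state} we mean a solution $\psi_j=u_j(x)e^{-i\mu_jt}$ with $u_1,u_2$ bounded and strictly positive. With $n_j=u_j^2$, it satisfies
\begin{equation}\label{eq:stat}
\frac{\rho_j}{2}u_j''=\big(g_jn_j+g_{12}n_{3-j}-\mu_j\big)u_j .
\end{equation}
Its profiles are real analytic. If one of them is constant, Eq.~\eqref{eq:stat} shows that the other is too.
\par
For the LSA we put $\psi_j=(u_j+a_j+ib_j)e^{-i\mu_jt}$ and obtain
\begin{equation}\label{eq:lin}
\partial_ta=H_-b,\qquad \partial_tb=-H_+a,\qquad H_+=H_-+2M,
\end{equation}
\begin{equation}
H_-=\operatorname{diag}\Big(-\frac{\rho_j}{2}\partial_x^2+g_jn_j+g_{12}n_{3-j}-\mu_j\Big),\qquad
M=\begin{pmatrix}g_1n_1&g_{12}u_1u_2\\ g_{12}u_1u_2&g_2n_2\end{pmatrix}.
\end{equation}
The perturbations are either functions on the ring or, for a state of period $\ell$, Bloch waves with $f(x+\ell)=e^{i\theta}f(x)$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product over the ring or over one period, and $Q(f)=\langle f,H_+f\rangle$ for the quadratic form of $H_+$ on $H^1$. Equation \eqref{eq:stat} gives
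\begin{equation}
\langle f,H_-f\rangle=\sum_j\frac{\rho_j}{2}\int n_j\big|(f_j/u_j)'\big|^2dx .
\end{equation}
Thus $H_-$ is strictly positive for $0<\theta<2\pi$. On the ring it is nonnegative, with kernel spanned by $(u_1,0)$ and $(0,u_2)$. Let $K$ be the orthogonal complement of the kernel and $\Pi$ the projector onto $K$.
\par
A solution $e^{\xi t}(a,b)$ of Eq.~\eqref{eq:lin} with $\xi\ne0$ is equivalent to a solution $a\in K$ of $\Pi H_+a=-\xi^2H_-^{-1}a$, with $b=-H_+a/\xi$. Hence $-\xi^2$ is an eigenvalue of $H_-^{1/2}H_+H_-^{1/2}$ on $K$, which is self-adjoint and bounded below and has discrete spectrum. In particular $\xi^2$ is real, and we call a mode unstable if $\xi>0$. The min-max principle gives the standard rule \cite{VK,Grillakis} that \emph{the number of unstable modes is the largest dimension of a subspace of $K$ on which $Q$ is negative definite}. When this number is not zero, the largest gain is given by
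\begin{equation}\label{eq:rayleigh}
\xi^2=\max_{a\in K\setminus\{0\}}\frac{-Q(a)}{\langle a,H_-^{-1}a\rangle}.
\end{equation}
\par
For the uniform state with densities $n_{10},n_{20}$ and a perturbation of wavenumber $k>0$, we have $H_-=\operatorname{diag}(\varepsilon_1,\varepsilon_2)$ with $\varepsilon_j=\rho_jk^2/2$. The perturbation grows exactly when the matrix
\begin{equation}\label{eq:G}
G(k)=\begin{pmatrix}g_1+k^2/(4n_{10})&g_{12}\\ g_{12}&g_2+\rho k^2/(4n_{20})\end{pmatrix}
\end{equation}
has a negative eigenvalue. This defines the MI band $0<k<k_c$, where $k_c=0$ if the band is empty. For $g_2=0$ it is never empty, and one recovers the band edge of Ref.~\cite{Bhat},
\begin{equation}\label{eq:kc}
k_c^2=2\Big(\sqrt{g_1^2n_{10}^2+4g_{12}^2n_{10}n_{20}/\rho}-g_1n_{10}\Big).
\end{equation}
\par
Now let $k_c>0$, fix the densities and couplings, and let $\xi_{\max}(\rho)$ be the peak gain over the band. For $\gamma>0$ write $\varepsilon_j=\gamma e^{s_j}$, so that $H_++\gamma^2H_-^{-1}=2[M+\gamma\operatorname{diag}(\cosh s_1,\cosh s_2)]$. By Eq.~\eqref{eq:rayleigh}, $\xi_{\max}(\rho)\ge\gamma$ if and only if
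\begin{equation}\label{eq:cosh}
\lambda_{\min}\big[M+\gamma\operatorname{diag}(\cosh s_1,\cosh s_2)\big]\le0\quad\text{for some }s_1,s_2\text{ with }s_2-s_1=\ln\rho,
\end{equation}
where $\lambda_{\min}$ is the lowest eigenvalue. Reversing the signs of $s_1,s_2$ exchanges $\rho$ and $1/\rho$. Next take $\rho\ne1$ and $\gamma=\xi_{\max}(\rho)$, and multiply both $s_j$ by $\tau\in[0,1)$. No diagonal entry rises and at least one falls. Both components of the lowest eigenvector are nonzero because $g_{12}\ne0$, so the inequality becomes strict and survives a small increase of $\gamma$. Therefore $\xi_{\max}(\rho^\tau)>\xi_{\max}(\rho)$. We conclude that \emph{the peak gain is a strictly decreasing function of $|\ln\rho|$}:
\begin{equation}\label{eq:dual}
\xi_{\max}(\rho)=\xi_{\max}(1/\rho)\le\xi_{\max}(1)=-\lambda_{\min}(M).
\end{equation}
The fall of the peak gain with $\rho$ reported in Ref.~\cite{Bhat} thus holds for $\rho\ge1$ and is reversed for $\rho<1$. The ratios $\rho=1/2$ and $\rho=2$ considered there have different bandwidths but the same peak gain.

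%%%%%%%%%%%%%%%%%%%%%%%% Nonlinear states %%%%%%%%%
\section{Nonlinear States}\label{sec:states}
We now turn to nonuniform states, for which no general closed form is known. Two elementary facts take the place of explicit solutions. The first concerns linear systems
\begin{equation}\label{eq:coop}
(A_jw_j')'=\alpha_jw_j+\beta_jw_{3-j},\qquad A_j>0,\quad\alpha_j\ge0,\quad\beta_j>0,
\end{equation}
with continuous coefficients. The vector $Z=(w_1,A_1w_1',w_2,A_2w_2')$ obeys $Z'=B(x)Z$, where $B$ has zero diagonal and nonnegative entries. The entries are strictly positive along the cycle $w_1\to A_2w_2'\to w_2\to A_1w_1'\to w_1$. All terms of the Picard series for the transfer matrix from $x_0$ to $x>x_0$ are therefore nonnegative, and the sum of the first four has no zero entry. Hence \emph{the forward transfer matrix of Eq.~\eqref{eq:coop} has strictly positive entries}. Its determinant is one because $\operatorname{tr}B=0$. Positivity of this kind is familiar from cyclic feedback systems \cite{Mallet} and from comparison and symmetry arguments for scalar fourth-order equations \cite{Buffoni,Berg}.
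\par
The second fact concerns the translation mode $h=(u_1',u_2')$, which satisfies $H_+h=0$. Let $f_j=\phi_jh_j$, where $\phi_j$ is real, piecewise smooth and jumps only at zeros of $h_j$. We use $f_j'^2=h_j^2\phi_j'^2+(\phi_j^2h_j)'h_j'$, integrate the last term by parts and insert $H_+h=0$. On the ring, or for compactly supported $\phi_j$, this gives
\begin{equation}\label{eq:factor}
Q(f)=\int\Big[\sum_j\frac{\rho_j}{2}h_j^2\phi_j'^2-\frac{g_{12}}{2}\,n_1'n_2'\,(\phi_1-\phi_2)^2\Big]dx ,
\end{equation}
with $\phi_j'$ taken between the jumps. The jumps contribute nothing because $\phi_j^2h_j$ is continuous. For smooth $\phi_j$ this is the factorization applied to a single domain wall in Ref.~\cite{Alama}.

\subsection{$g_1,g_2\ge0$: form of the states}\label{subsec:a}
\emph{For $g_1,g_2\ge0$, a nonuniform nodeless state on the line is even about every zero of $u_1'$ or $u_2'$, and}
\begin{equation}\label{eq:sign}
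g_{12}\,n_1'n_2'<0\quad\text{at all other points.}
\end{equation}
\emph{It is therefore of one of three types:}
\begin{enumerate}
\item[(i)] \emph{a train, which is periodic with one maximum and one minimum of each density per minimal period;}
\item[(ii)] \emph{a single soliton, which is even about one point and strictly monotone on either side;}
\item[(iii)] \emph{a strictly monotone domain wall.}
\end{enumerate}
\emph{If $g_2=0$, there are no walls, and a single soliton has $n_2\to0$ as $|x|\to\infty$.}
\par
To prove this we first note that $y=u_1'/u_1$ is bounded. Indeed, Eq.~\eqref{eq:stat} gives $y'\le C^2-y^2$ for some constant $C>0$. A value $y<-C$ would make $y$ diverge at a finite distance to the right, and a value $y>C$ at a finite distance to the left. Hence $|y|\le C$.
\par
Let $x_0$ be a point where $\sigma u_1'u_2'\ge0$. The mirror image $v_j(x)=u_j(2x_0-x)$ also solves Eq.~\eqref{eq:stat}, so
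\begin{equation}
\frac{\rho_j}{2}\Big[u_jv_j\Big(\ln\frac{u_j}{v_j}\Big)'\Big]'=u_jv_j\Big[g_j\big(u_j^2-v_j^2\big)+g_{12}\big(u_{3-j}^2-v_{3-j}^2\big)\Big].
\end{equation}
The difference $u_j^2-v_j^2$ equals $\ln(u_j/v_j)$ times a continuous positive function. Therefore $w_1=\ln(u_1/v_1)$ and $w_2=\sigma\ln(u_2/v_2)$ solve a system of the form \eqref{eq:coop} with $A_j=\rho_ju_jv_j/2$. At $x_0$ we have $w_1=w_2=0$, $w_1'=2u_1'/u_1$ and $w_2'=2\sigma u_2'/u_2$.
\par
Suppose that these two slopes are not both zero. After replacing $w$ by $-w$ if necessary, both are nonnegative. All entries of $Z$ are then positive for $x>x_0$, and $A_1w_1'$ increases. Hence
\begin{equation}\label{eq:wronsk}
u_1v_1w_1'\ge\kappa>0\qquad\text{for }x\ge x_0+1 .
\end{equation}
Since $|w_1'|\le2C$, the product $u_1v_1$ stays away from zero on this half-line. Both factors are bounded above, so each stays away from zero and $w_1$ is bounded. But Eq.~\eqref{eq:wronsk} also gives $w_1'\ge\kappa/\sup n_1$, so $w_1$ is unbounded. This contradiction shows that $u_1'(x_0)=u_2'(x_0)=0$. Uniqueness for Eq.~\eqref{eq:stat} then gives $u=v$, which proves the symmetry and Eq.~\eqref{eq:sign}.
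\par
The critical points are isolated by analyticity. If there is none, or only one, we have type (iii) or (ii). Otherwise, reflection about two consecutive critical points produces a train whose minimal period is twice their distance.
\par
Finally, let $g_2=0$ and consider types (ii) and (iii), for which the densities have limits at infinity. Suppose that $n_2$ has a positive limit at one end. There $u_2''$ has a limit, which must be zero, so $g_{12}n_1\to\mu_2$. In both types $n_1$ never takes its limiting value, so $g_{12}n_1-\mu_2$ has a fixed strict sign. Then $u_2$ is strictly convex or strictly concave on the whole line, which is impossible for a bounded function. Thus $n_2\to0$ at both ends, which also excludes type (iii). This completes the proof.
\par
On a ring, every nonuniform nodeless state is consequently a train of $p$ identical, equally spaced solitons, with $\ell=L/p$. Irregular arrays and bound pairs do not occur. By Eq.~\eqref{eq:sign}, the impurity peaks sit exactly at the dips of the superfluid for $g_{12}>0$ and at its peaks for $g_{12}<0$.

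\subsection{$g_1,g_2\ge0$ and $\theta\ne0$: instability of the trains}\label{subsec:b}
\emph{For $g_1,g_2\ge0$, every train has exactly two unstable modes at each Bloch phase $0<\theta<2\pi$, defined with respect to its minimal period $\ell$.}
\par
Since $H_->0$ for these phases, we have to show that $H_+$ has exactly two negative eigenvalues. We first show that their number does not depend on $\theta$, and then find it at $\theta=\pi$. Place consecutive critical points at $x=0$ and $x=\ell/2$. With $f=(u_1w_1,\sigma u_2w_2)$, the differential equation $H_+f=0$ reads
\begin{equation}\label{eq:zero}
\frac{\rho_j}{2}(n_jw_j')'=2g_jn_j^2w_j+2|g_{12}|n_1n_2w_{3-j},
\end{equation}
which is again of the form \eqref{eq:coop}. Its transfer matrix over one period has positive entries, and so by Perron's theorem it has a positive eigenvector. This gives a solution $w^+$ with $w^+(x+\ell)=\Lambda w^+(x)$ whose two components are positive and have positive derivatives everywhere. In particular $\Lambda>1$.
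\par
The mirror image $w^+(-x)$ has Floquet multiplier $1/\Lambda$, and the translation mode has multiplier $1$. The determinant is one, so the four multipliers are $\Lambda,1/\Lambda,1,1$. None of them equals $e^{i\theta}$, and hence $H_+$ has no zero eigenvalue for $0<\theta<2\pi$. Its eigenvalues are continuous in $\theta$, so the number of negative ones is constant on this interval.
\par
At $\theta=\pi$ the perturbations split into two invariant classes. Those in the first are even about $0$ and odd about $\ell/2$, and those in the second have the opposite parities. The two cases differ only by an exchange of the two points, so we treat the first. It corresponds to the form $Q$, integrated over $[0,\ell/2]$, on the space $V$ of real $H^1$ pairs with $f(\ell/2)=0$.
\par
Let $V_0\subset V$ be the subspace, of codimension two, on which also $f(0)=0$. The functions $h_j$ do not vanish inside the interval. Equations \eqref{eq:factor} and \eqref{eq:sign} thus give $Q\ge0$ for smooth functions supported inside it, and by density on all of $V_0$. Moreover, if $z$ solves the differential equation $H_+z=0$, the bilinear form of $Q$ reduces to a boundary term,
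\begin{equation}\label{eq:bdry}
Q(z,f)=-\sum_j\frac{\rho_j}{2}z_j'(0)f_j(0),\qquad f\in V .
\end{equation}
Take $z=(u_1w_1,\sigma u_2w_2)$ with $w(x)=w^+(\ell-x)-w^+(x)$. This solves Eq.~\eqref{eq:zero} and has $w(\ell/2)=0$, $w_j(0)>0$ and $w_j'(0)<0$. By Eq.~\eqref{eq:bdry} and $u_j'(0)=0$, the function $z$ is $Q$-orthogonal to $V_0$ and
\begin{equation}
Q(z)=-\sum_j\frac{\rho_j}{2}n_j(0)\,w_j(0)\,w_j'(0)>0 .
\end{equation}
Hence $Q\ge0$ on $V_0\oplus\mathbb{R}z$, which has codimension one in $V$. The class contains at most one negative eigenvalue.
\par
On the other hand, $h\in V_0$ and $Q(h)=0$. Also $h'(0)\ne0$, since $h(0)=0$ and $h$ is a nonzero solution of a linear second-order system. By Eq.~\eqref{eq:bdry} there is an $f\in V$ with $Q(h,f)<0$, and then $Q(h+\epsilon f)<0$ for small $\epsilon>0$. Each class therefore contains exactly one negative eigenvalue, which completes the proof.
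\par
At $\theta=\pi$, one unstable mode is even about each soliton and alternates in sign, so it makes neighbouring solitons unequal. The other is odd about each soliton and has the symmetry of a displacement of the solitons into pairs.
\par
A ring with $p$ solitons admits the phases $\theta=2\pi q/p$, $q=0,\dots,p-1$. \emph{The train thus has exactly $2p-2$ unstable modes that break its periodicity}, whatever the impurity fraction, mass ratio and coupling. At $\theta=0$ there are at most two more, by continuity of the eigenvalues of $H_+$. There are none at $\theta=0$ if one period of the train minimizes $E$ at fixed atom numbers, because then $Q\ge0$ on the $\ell$-periodic functions in $K$.

\subsection{$g_1<0$: counting by density peaks}\label{subsec:c}
For an attractive BEC the condition $\alpha_j\ge0$ in Eq.~\eqref{eq:coop} fails, and the classification is not available. A lower bound on the number of unstable modes can still be read off from the density profiles. \emph{For any real $g_1,g_2$, a nonuniform nodeless state on a ring whose densities have $p_1$ and $p_2$ local maxima has at least $p_1+p_2-3$ unstable modes.}
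\par
The proof cuts the translation mode at its zeros, an idea known from scalar phase separation problems \cite{Carr}. The difficulty here is that the zeros of the two components need not coincide. The function $h_j$ changes sign at $2p_j$ points. Let $\phi_j$ be a step function that jumps only at those points. The pairs $f_j=\phi_jh_j$ form a space of dimension $2p_1+2p_2$, on which only the last term of Eq.~\eqref{eq:factor} remains.
\par
The sign changes of $h_1$ and $h_2$ together divide the ring into arcs. On each arc $\phi_1-\phi_2$ is constant and $-g_{12}n_1'n_2'$ does not change sign. Call the arc positive if this sign is positive. Where only one $h_j$ changes sign, exactly one of the two adjacent arcs is positive. Where both do, at most two are. Each arc has two ends, so there are at most $p_1+p_2$ positive arcs. Imposing $\phi_1=\phi_2$ on all of them leaves a space $F$ with $\dim F\ge p_1+p_2$ on which $Q\le0$.
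\par
Suppose that $f\in F$ is orthogonal to all eigenfunctions of $H_+$ with negative eigenvalue. Then $Q(f)\le0$ forces $H_+f=0$. Such an $f$ is analytic, so $\phi_1$ and $\phi_2$ are constants. The first component of $H_+f=0$ becomes $2g_{12}u_1u_2h_2(\phi_2-\phi_1)=0$, so $f$ is a multiple of $h$. The projection of $F$ onto the negative subspace of $H_+$ therefore has dimension at least $p_1+p_2-1$. Since $K$ has codimension two, the bound follows.
\par
In particular, a nonuniform periodic state placed on a ring of $q$ periods has at least $2q-3$ unstable modes, and it is already unstable for $q=2$. Only a fixed finite number of these modes can have $\theta=0$, while $q$ is arbitrary. Hence \emph{every nonuniform periodic nodeless state is modulationally unstable, in attractive as well as repulsive BECs}.

\subsection{$k<k_c$ and $k\ge k_c$: existence of periodic states}\label{subsec:d}
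\emph{For any real $g_1,g_2$, a nonuniform nodeless state with minimal period $\ell$ and mean densities $n_{10},n_{20}$ exists if and only if $k=2\pi/\ell<k_c$.}
\par
For a single equation on a circle, sharp thresholds of this type are obtained by the Bakry-\'Emery method \cite{Bakry,Dolbeault}. We borrow its idea of testing the equation against a second derivative. To handle two components with prescribed atom numbers we need the following inequality, in which a bar denotes the mean over a period. Every smooth real $\ell$-periodic function $u$ satisfies
\begin{equation}\label{eq:ineq}
k^2\,\overline{u^2u'^2}\le\overline{u^2}\;\overline{u''^2}+\frac{5}{24}\Big(\overline{u'^2}\Big)^2 .
\end{equation}
\par
To prove it, scale to $k=1$ and write $u=c+v$, with $c$ constant and $v=\sum_{r\ne0}v_re^{irx}$. Define
\begin{equation}
X=\overline{v^2}\;\overline{v''^2},\quad Y=\Big(\overline{v'^2}\Big)^2,\quad D=\overline{v''^2}-\overline{v'^2},\quad T=\overline{vv'^2},\quad W=\overline{v^2v'^2}.
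\end{equation}
Then $Y\le X$ by the Cauchy-Schwarz inequality, and
\begin{equation}\label{eq:split}
\overline{u^2}\;\overline{u''^2}-\overline{u^2u'^2}=c^2D-2cT+X-W .
\end{equation}
In terms of Fourier coefficients,
\begin{equation}
D=2\sum_{q\ge2}q^2(q^2-1)|v_q|^2,\qquad T=2\operatorname{Re}\sum_{q\ge2}v_q^*S_q,\qquad S_q=\sum_{\substack{r+s=q\\ r,s\ge1}}(q^2-rs)v_rv_s .
\end{equation}
The sum $S_q$ has $q-1$ terms. In each of them $rs\ge q-1$, so $q^2-rs\le(q+1)rs$. The Cauchy-Schwarz inequality gives
\begin{equation}
\frac{|S_q|^2}{q^2(q^2-1)}\le\frac{q+1}{q^2}\sum_{\substack{r+s=q\\ r,s\ge1}}r^2s^2|v_r|^2|v_s|^2 .
\end{equation}
Here $(q+1)/q^2\le3/4$, and the sums on the right add up over $q$ to $Y/4$. A second use of Cauchy-Schwarz yields $T^2\le2D\cdot\frac34\cdot\frac Y4=\frac38DY$, and therefore
\begin{equation}\label{eq:cubic}
c^2D-2cT\ge-\tfrac38Y .
\end{equation}
For $W$ we use the weight $\omega_{rs}=r^2-rs+s^2$, with $r,s$ now running over all nonzero integers:
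\begin{equation}
W=\frac14\sum_{q\ne0}q^2\Big|\sum_{r+s=q}v_rv_s\Big|^2\le\frac14\sum_{q\ne0}C_q\sum_{r+s=q}q^2\omega_{rs}|v_r|^2|v_s|^2,\qquad C_q=\sum_{r+s=q}\frac1{\omega_{rs}} .
\end{equation}
As $C_{-q}=C_q$, let $q\ge1$, and note that $\omega_{rs}=q^2-3rs$. The $q-1$ terms with $r,s>0$ contribute at most $4(q-1)/q^2\le1$ to $C_q$. Those with $rs<0$ contribute at most $2\sum_{\nu\ge1}[3\nu(\nu+1)]^{-1}=2/3$. Thus $C_q\le5/3$. Furthermore $q^2\omega_{rs}=r^4+s^4+rs(r^2+s^2)$, and the last term cancels in the sum over all $r,s$ because $|v_{-r}|=|v_r|$. Hence $W\le\frac14\cdot\frac53\cdot2X=\frac56X$. Together with Eq.~\eqref{eq:cubic}, this bounds the expression \eqref{eq:split} from below by $\frac16X-\frac38Y\ge-\frac5{24}Y$, which proves Eq.~\eqref{eq:ineq}.
\par
Now take a nonuniform nodeless state of period $\ell$. Multiply Eq.~\eqref{eq:stat} by $n_j''/u_j$ and average. Since $\overline{u'^2u''/u}=\frac13\overline{u'^4/u^2}$, integration by parts gives
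\begin{equation}\label{eq:test}
\rho_j\Big(\overline{u_j''^2}+\tfrac13\,\overline{u_j'^4/u_j^2}\Big)+g_j\overline{n_j'^2}+g_{12}\overline{n_1'n_2'}=0 .
\end{equation}
We have $0<\big(\overline{u_j'^2}\big)^2\le n_{j0}\,\overline{u_j'^4/u_j^2}$ and $5/24<1/3$. By Eq.~\eqref{eq:ineq}, the bracket in Eq.~\eqref{eq:test} is therefore strictly larger than $k^2\overline{n_j'^2}/(4n_{j0})$. Summing over $j$, with $n'=(n_1',n_2')$, we find
\begin{equation}
\overline{n'\cdot G(k)\,n'}<0 .
\end{equation}
So the matrix \eqref{eq:G} has a negative eigenvalue, which means that $k<k_c$.
\par
Conversely, let $k<k_c$ and minimize $E$ on a ring of length $\ell$ with $N_j=n_{j0}\ell$. At fixed $N_j$ one has $\int|\psi_j|^4dx\le C(1+\|\psi_j'\|_{L^2})$. Minimizing sequences are thus bounded in $H^1$, and a minimizer exists by the compact embedding of $H^1$ in the continuous functions. Taking moduli does not raise $E$, so we obtain a nonnegative solution of Eq.~\eqref{eq:stat}. It is strictly positive, because a zero of $u_j$ would be a double zero and would force $u_j\equiv0$.
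\par
At a minimizer $Q\ge0$ on $K$, so there is no unstable mode. The minimizer is not uniform, since $k$ lies in the MI band. Its minimal period is not $\ell/q$ with $q\ge2$, by Sec.~\ref{subsec:c}. Its minimal period is therefore $\ell$, which completes the proof.
\par
For a repulsive BEC on a ring with given atom numbers, trains of $p$ solitons consequently exist exactly for
\begin{equation}\label{eq:number}
1\le p<\frac{k_cL}{2\pi},
\end{equation}
with $k_c$ given by Eq.~\eqref{eq:kc} in the impurity model. This range does not depend on the sign of $g_{12}$, although the profiles do. If $k_cL\le2\pi$, the uniform state is the only nodeless state, and hence the ground state. No nodeless soliton of any depth coexists with a linearly stable uniform mixture. If $k_cL>2\pi$, every ground state has $p=1$. The set of ground states is orbitally stable by the argument of Cazenave and Lions \cite{Cazenave}, since $E$ and $N_j$ are conserved and minimizing sequences are precompact in $H^1$.

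\subsection{$\xi>0$: nonlinear break-up and the MI time}\label{subsec:e}
It remains to check that the nonlinearity does not arrest the growth at an arbitrarily small amplitude. \emph{Let a nodeless state $u$ on a ring have an unstable mode, and let $\xi$ be its largest gain. There are constants $\epsilon_0>0$ and $C_0$ with the following property. For every small $\delta>0$, some initial state within $H^1$ distance $\delta$ of $u$, with the same energy and atom numbers, evolves under Eq.~\eqref{eq:gp} to a distance at least $\epsilon_0$ from all translates and phase rotations of $u$ at the time}
\begin{equation}\label{eq:tmi}
t_{\rm MI}=\xi^{-1}\ln(1/\delta)+C_0 .
\end{equation}
\par
We use the classical Lyapunov-Perron construction, which needs a bound on the propagator $U(t)$ of Eq.~\eqref{eq:lin}. Take smooth data of unit $H^1$ norm, and let $C$ denote constants independent of the data. The quantity $\mathcal E=Q(a)+\langle b,H_-b\rangle$ is conserved. Write $a=a^0+d$ with $d=\Pi a$. The part $a^0\in\ker H_-$ is smooth and constant in time. For $\eta=\langle d,H_-^{-1}d\rangle^{1/2}$, Eq.~\eqref{eq:rayleigh} gives
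\begin{equation}
\dot\eta^2\le\langle b,H_-b\rangle=\mathcal E-Q(a^0)-2\langle H_+a^0,d\rangle-Q(d)\le C+C\eta+\xi^2\eta^2 .
\end{equation}
Thus $\dot\eta\le\xi\eta+C$ and $\eta\le Ce^{\xi t}$ for $t\ge0$. Next,
\begin{equation}
\langle d,H_-d\rangle+\langle b,H_-b\rangle=\mathcal E-2\langle a,Ma\rangle\le C+C\langle d,d\rangle\le C+C\eta\,\langle d,H_-d\rangle^{1/2},
\end{equation}
so $d$ and $\Pi b$ are $O(e^{\xi t})$ in $H^1$. The remaining part of $b$ has time derivative $-2(1-\Pi)Ma$ and obeys the same bound. By density, $\|U(t)\|\le Ce^{\xi t}$ on $H^1$ for $t\ge0$.
\par
The full equation for $\zeta=(a,b)$ adds to Eq.~\eqref{eq:lin} a term $R(\zeta)$ that is quadratic and cubic in $\zeta$. Since $H^1$ is an algebra, $\|R(\zeta)-R(\tilde\zeta)\|\le C(\|\zeta\|+\|\tilde\zeta\|)\|\zeta-\tilde\zeta\|$ near zero. Let $\zeta_0$ be a real mode of gain $\xi$ and unit norm, and consider
\begin{equation}
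\zeta(t)=e^{\xi t}\zeta_0+\int_{-\infty}^tU(t-s)R(\zeta(s))\,ds,\qquad t\le t_0 .
\end{equation}
We have $\int_{-\infty}^te^{\xi(t-s)}e^{2\xi s}ds=e^{2\xi t}/\xi$. For sufficiently negative $t_0$ the right-hand side is therefore a contraction on the ball $\sup_{t\le t_0}e^{-\xi t}\|\zeta(t)\|\le2$. Its fixed point gives an exact solution of Eq.~\eqref{eq:gp} with $\zeta=e^{\xi t}\zeta_0+O(e^{2\xi t})$. This solution tends to $u$ as $t\to-\infty$, once the factors $e^{-i\mu_jt}$ are removed, so it has the same $E$ and $N_j$.
\par
In this rotating frame, the translates and phase rotations of $u$ form a compact set of equilibria. Our solution is not constant, so by uniqueness it lies at a positive distance $\epsilon_0$ from that set at $t=t_0$. Starting it at $t=\xi^{-1}\ln(\delta/2)$ gives Eq.~\eqref{eq:tmi} and completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%% Conclusion %%%%%%%%%
\section{Conclusion}\label{sec:conc}
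We have extended impurity induced MI from the uniform condensate to stationary states of arbitrary modulation depth. In a repulsive BEC, the nodeless states are the uniform state, the regular trains and the single solitons. Trains exist exactly for wavenumbers in the linear MI band, and each has exactly two unstable modes at every nonzero Bloch phase. On a ring, every nodeless state with two or more solitons is nonlinearly unstable. The ground state changes from uniform to a single soliton precisely at the linear threshold. These statements hold for all impurity fractions, mass ratios and nonzero couplings, and also when the minority atoms repel each other, in which case domain walls on the line are allowed as well. The peak gain of the uniform state is largest at equal masses.
\par
For attractive BECs the existence criterion is unchanged, and every nodeless state on a ring with at least four density maxima in total is unstable. In both cases a train can break up at exactly conserved energy. This offers a conservative mechanism for the loss of solitons seen in Ref.~\cite{Bhat}, although we have not proved that a noise-seeded evolution passes near a train or ends in a single soliton. States with nodes or currents lie outside our analysis, and the stability of any one-soliton states that are not ground states remains open.

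\begin{thebibliography}{99}
\bibitem{Zakharov} V.~E. Zakharov, L.~A. Ostrovsky, Physica D 238 (2009) 540.
\bibitem{Strecker} K.~E. Strecker, G.~B. Partridge, A.~G. Truscott, R.~G. Hulet, Nature 417 (2002) 150.
\bibitem{Nguyen} J.~H.~V. Nguyen, D. Luo, R.~G. Hulet, Science 356 (2017) 422.
\bibitem{Goldstein} E.~V. Goldstein, P. Meystre, Phys. Rev. A 55 (1997) 2935.
\bibitem{Kasamatsu} K. Kasamatsu, M. Tsubota, Phys. Rev. Lett. 93 (2004) 100402; Phys. Rev. A 74 (2006) 013617.
\bibitem{Sacha} K. Sacha, E. Timmermans, Phys. Rev. A 73 (2006) 063604.
\bibitem{Aycock} L.~M. Aycock et al., Proc. Natl. Acad. Sci. USA 114 (2017) 2503.
\bibitem{Bhat} I.~A. Bhat, B. Dey, Impurity induced modulational instability in Bose-Einstein condensates, arXiv:2301.03806.
\bibitem{Dutton} Z. Dutton, C.~W. Clark, Phys. Rev. A 71 (2005) 063618.
\bibitem{Bakkali} B. Bakkali-Hassani et al., Phys. Rev. Lett. 127 (2021) 023603.
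\bibitem{Romero} A. Romero-Ros et al., Phys. Rev. Lett. 132 (2024) 033402.
\bibitem{Mossman} S. Mossman et al., Nonlinear stage of modulational instability in repulsive two-component Bose-Einstein condensates, arXiv:2412.17083.
\bibitem{Angulo} J. Angulo Pava, J. Differential Equations 235 (2007) 1.
\bibitem{Gustafson} S. Gustafson, S. Le Coz, T.-P. Tsai, Stability of periodic waves of 1D cubic nonlinear Schr\"odinger equations, arXiv:1606.04215.
\bibitem{Smyrnakis} J. Smyrnakis, M. Magiropoulos, G.~M. Kavoulakis, A.~D. Jackson, Solitary-wave solutions in binary mixtures of Bose-Einstein condensates under periodic boundary conditions, arXiv:1207.6489.
\bibitem{Natali} F. Natali, G.~E. Bittencourt Moraes, Spectral stability of multiple periodic waves for the Schr\"odinger system with cubic nonlinearity, arXiv:2212.07694.
\bibitem{Haelterman} M. Haelterman, A.~P. Sheppard, Phys. Rev. E 49 (1994) 3389.
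\bibitem{Alama} S. Alama, L. Bronsard, A. Contreras, D.~E. Pelinovsky, Arch. Ration. Mech. Anal. 215 (2015) 579, arXiv:1309.1222.
\bibitem{Farina} A. Farina, B. Sciunzi, N. Soave, Monotonicity and rigidity of solutions to some elliptic systems with uniform limits, arXiv:1704.06430.
\bibitem{Wen} L. Wen, W.~M. Liu, Y. Cai, J.~M. Zhang, J. Hu, Phys. Rev. A 85 (2012) 043602, arXiv:1204.1256.
\bibitem{VK} N.~G. Vakhitov, A.~A. Kolokolov, Radiophys. Quantum Electron. 16 (1973) 783.
\bibitem{Grillakis} M. Grillakis, Comm. Pure Appl. Math. 41 (1988) 747.
\bibitem{Mallet} J. Mallet-Paret, H.~L. Smith, J. Dynam. Differential Equations 2 (1990) 367.
\bibitem{Buffoni} B. Buffoni, A.~R. Champneys, J.~F. Toland, J. Dynam. Differential Equations 8 (1996) 221.
\bibitem{Berg} J.~B. van den Berg, J. Differential Equations 161 (2000) 110.
\bibitem{Carr} J. Carr, M.~E. Gurtin, M. Slemrod, Arch. Ration. Mech. Anal. 86 (1984) 317.
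\bibitem{Bakry} D. Bakry, M. \'Emery, in: S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, p. 177.
\bibitem{Dolbeault} J. Dolbeault, M.~J. Esteban, A. Laptev, M. Loss, Magnetic rings, arXiv:1801.03810.
\bibitem{Cazenave} T. Cazenave, P.-L. Lions, Comm. Math. Phys. 85 (1982) 549.
\end{thebibliography}

\end{document}
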